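\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The diversity-multiplexing tradeoff of the symmetric $K$-user interference channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal diversity-multiplexing tradeoff (DMT) is determined for the quasi-static Rayleigh fading interference channel (IC) with any number $K$ of single-antenna users, channel state information at the transmitters (CSIT) and a short term power constraint. The result covers all multiplexing gain tuples and all interference levels $\mathrm{INR}=\mathrm{SNR}^{\alpha}$ with $\alpha\geq 1$. The DMT of the network equals that of its worst pair of users operating alone. In particular, for $\alpha=1$ and a common multiplexing gain $r\le 1/2$, it is $\min\{1-r,3(1-2r)\}$ for every $K\geq 2$. Achievability rests on a form of interference alignment that adapts to deep fades and to approximate algebraic relations among the channel gains. For $n\ge 2$ antennas per node, $\alpha=1$ and a common gain $r$, the $K$-user and $2$-user DMTs are shown to coincide when $r\leq n/4$ and when $r\geq n/2-1/15$. In between, the former is at least three quarters of the latter, less $3/16$.
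\end{abstract}

\section{Introduction}
The DMT~\cite{ZT} of the $2$-user IC is well understood when the transmitters know the channel. The single-input single-output (SISO) case was treated in~\cite{AL}; see~\cite{SJJ} on the role of CSIT there. Karmakar and Varanasi~\cite{KV} obtained the DMT with $n$ antennas per node, proving a conjecture of~\cite{ALV}. Far less is known for $K\geq 3$ users. Without CSIT, and with links of equal average strength, the DMT is that of a multiple-access channel~\cite{SJJ},~\cite{TVZ}. For single antennas it vanishes at multiplexing gain $1/K$ per user. With CSIT, interference alignment~\cite{CJ} gives every user $1/2$ degree of freedom for almost all constant channels~\cite{MOMK},~\cite{WSV},~\cite{SB}. Alignment is fragile, however: the degrees of freedom drop for all fully connected channels with rational gains~\cite{EO}, and these are dense among real channels. Exceptional sets at finite signal-to-noise ratio (SNR) have been bounded for the two-user X channel~\cite{NM} and for the IC with identical cross gains~\cite{OEN}. These results leave open how much reliability a fading network must give up in order to align.

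We show that, on the scale of the DMT, a SISO network gives up nothing. Let the SNR be $\rho$ and the interference-to-noise ratio (INR) be $\rho^\alpha$, with $\alpha\geq1$. For every $K$ and all multiplexing gains, the DMT with CSIT is the smallest of the DMTs of the $2$-user sub-channels (Theorem~\ref{thm_siso}). To our knowledge, for $K\ge3$, $\alpha=1$ and equal gains $r<1/2$, it was previously known only for $r\leq 1/(K+1)$, where decoding every message is optimal. For the multiple-antenna (MIMO) IC with $\alpha=1$ and equal gains, we extend the formula of~\cite[Corollary~1]{KV} to every $K$ on two ranges of $r$ (Theorem~\ref{thm_mimo}). Between these ranges we obtain only bounds.

The difficulty is that outage can be caused by any of infinitely many polynomials in the channel gains being small. We show that the effect of all such events on the cross links is equivalent to a spread of each link over neighboring signal levels, and that the total spread is paid for in the probability exponent. We then construct signal sets that are aligned up to this spread. Several ingredients come from earlier work. Spans of monomials in the gains are due to~\cite{CJ},~\cite{MOMK}, and signals made of many digits from a fixed alphabet were used in~\cite{WSV},~\cite{SB}. The view in terms of signal levels follows~\cite{ETW},~\cite{BPT}. The embedding in Lemma~\ref{lem_series} adapts a construction of Kaplansky~\cite{Kap}, and the second moment estimate in Lemma~\ref{lem_rates} is of the kind used for projections in~\cite{Kau}.

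Section~\ref{sec_model} gives the model and the upper bound. The high SNR description of the gains is developed in Section~\ref{subsec_gains}, and the coding scheme in Section~\ref{subsec_rates}. Section~\ref{sec_main} evaluates the DMT of the SISO IC, and Section~\ref{subsec_mimo} treats the MIMO IC.

{\bf Notation:} We write $x\land y=\min\{x,y\}$ and $(x)^+=\max\{x,0\}$. The Lebesgue measure of $E\subset\mathbb{R}$ is $|E|$, and $A^\dagger$ is the conjugate transpose of $A$. The point-to-point DMT $d_{p,q}(r)$ is the piecewise linear function through the points $(i,(p-i)(q-i))$, $i=0,\dots,p\land q$. Dimensions are over $\Q$ unless another field is indicated.

\section{Channel Model and Preliminaries}
\label{sec_model}
There are $K\geq2$ transmitter-receiver pairs $(Tx_k,Rx_k)$, with $n$ antennas at each node. In each channel use $Rx_k$ observes
\begin{equation}
Y_k=\rho^{1/2}H_{kk}X_k+\rho^{\alpha/2}\sum_{j\neq k}H_{jk}X_j+Z_k .
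\end{equation}
Here $\alpha\geq1$, $H_{jk}$ is the $n\times n$ matrix from $Tx_j$ to $Rx_k$, and $Z_k\sim\mathcal{CN}(0,I_n)$ is white noise. The entries of $H=\{H_{jk}\}$ are i.i.d.\ $\mathcal{CN}(0,1)$, stay fixed during transmission, and are known to all nodes. The entries of $H_{jk}$ with $j\neq k$ are called \emph{cross gains}. We require $\mathbb{E}\|X_k\|^2\leq n$ for every $H$ and every channel use.

Let $\mathcal{C}(H,\rho)$ be the capacity region. Block lengths are unrestricted, so we use the outage formulation of the DMT: for $\mathbf r=(r_1,\dots,r_K)$ with $r_k\ge0$,
\begin{equation}
d_K^*(\mathbf r)=\liminf_{\rho\to\infty}
\frac{-\log\Pr\big(\mathbf r\log\rho\notin\mathcal{C}(H,\rho)\big)}{\log\rho}.
\end{equation}
Revealing all other messages to $Rx_j$ and $Rx_k$ leaves a $2$-user IC. Hence
\begin{equation}
\label{eq_pair}
d_K^*(\mathbf r)\leq\min_{j\neq k}d_2^*(r_j,r_k).
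\end{equation}
We use the following from~\cite[Theorem~2 and Corollary~1]{KV}, where $r_s=r_1+r_2$:
\begin{align}
\label{eq_two_siso}
d_2^*(r_1,r_2)&\leq\big(\min\{1-r_1,\;1-r_2,\;\alpha-r_s+2(1-r_s)^+\}\big)^+ &&\text{if } n=1,\\
\label{eq_two_mimo}
d_2^*(r_1,r_2)&=\min\{d_{n,n}(r_1),\;d_{n,n}(r_2),\;d_{n,3n}(r_s)\} &&\text{if } \alpha=1,\ r_s\le n.
\end{align}
Everything that follows concerns achievability.

\subsection{Asymptotic Description of the Channel Gains}
\label{subsec_gains}
We study sequences $(\rho_m,H_m)$ with $\rho_m\to\infty$. To make all exponents converge at once, fix a nonprincipal ultrafilter on the positive integers. Limits in $m$ are taken along it, and ``for almost all $m$'' means for a set of $m$ that belongs to it. Complex sequences, identified when they agree for almost all $m$, form an algebraically closed field $\Omega$. The SNR and the gains are elements of $\Omega$. For $z\in\Omega$ put
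\[
v(z)=\lim_m\frac{-\log|z_m|^2}{\log\rho_m}\in[-\infty,\infty].
\]
For a vector or a matrix, $v$ is the minimum over the entries.

Call a subfield $F\subset\Omega$ \emph{regular} if $v$ is finite on $F\setminus\{0\}$. On such a field $v$ is a valuation: $v(zz')=v(z)+v(z')$ and $v(z+z')\geq v(z)\land v(z')$. It vanishes on $\Q\setminus\{0\}$. The algebraic closure $\bar F\subset\Omega$ is then regular too, because the roots of a monic polynomial are bounded in terms of its coefficients. The countable field $L_0=\Q(\rho^s:s\in\Q+\alpha\Q)$ is regular.

The \emph{depth} of $z$ over $F$ is
\[
\delta(z|F)=\sup_{c\in\bar F}v(z-c)\geq v(z).
\]
Suppose $F$ is regular, $v(z)>-\infty$ and $\delta(z|F)<\infty$. Factoring polynomials shows that $z$ is transcendental over $F$ and that $F(z)$ is regular. The \emph{cost} of a list $z_1,\dots,z_M$ over $F$ is $\sum_i\delta(z_i|F(z_1,\dots,z_{i-1}))$.

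List the cross gains in a fixed order, starting with those of the links that leave $Tx_1$ or enter $Rx_1$. Let $y(h)$ be the depth of the cross gain $h$ over the field generated by $L_0$ and the earlier cross gains. Let $L$ be generated by $L_0$ and all cross gains. When $L$ is regular, put $\OO=\{z\in L:v(z)\geq0\}$ and
\[
x_k=\sup_{P,Q\in GL_n(\OO)}\big\{\text{cost of the entries of }PH_{kk}Q\text{ over }L\big\}.
\]
Here the entries $(p,q)$ are listed in a fixed order in which $p\land q$ is nondecreasing. We call the sequence \emph{$d$-typical} if every gain has $v\geq0$ and
\begin{equation}
\label{eq_budget}
\sum_h y(h)+\sum_k x_k\leq d .
\end{equation}
All terms in \eqref{eq_budget} are then nonnegative.

\begin{lemma}
\label{lem_typical}
If $\mathbf r\log\rho_m\in\mathcal{C}(H_m,\rho_m)$ for almost all $m$ along every $d$-typical sequence, then $d_K^*(\mathbf r)\geq d$.
\end{lemma}
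\begin{IEEEproof}
We describe countably many events, each of probability $O(\rho^{-d})$. An event of the first kind states that some gain has $|h|^2>\rho^\epsilon$, where $\epsilon>0$ is rational. An event of the second kind is specified by the following data, in which elements of $L_0$ are read as functions of $\rho$.
\begin{itemize}
\item A list $z_1,\dots,z_M$. It consists of the cross gains, either alone or followed by the entries of $P_kH_{kk}Q_k$ for $k=1,\dots,K$. The entries of $P_k,Q_k$ are rational functions of the cross gains over $L_0$.
\item Monic polynomials $f_i$ whose coefficients are rational functions of $z_1,\dots,z_{i-1}$ over $L_0$.
\item Rational numbers $\epsilon>0$ and $c_i$ with $\sum_i(c_i-\epsilon)\geq d$.
\end{itemize}
The event states that all these expressions are defined, that $\|P_k^{-1}\|^2\|Q_k^{-1}\|^2\leq\rho^\epsilon$, and that each $z_i$ is within $\rho^{-c_i/2}$ of a root of $f_i$. Under the norm condition, $z_i$ is circular Gaussian with variance at least $\rho^{-\epsilon}$ given its predecessors. So the event has probability at most $\prod_i(\deg f_i)\rho^{\epsilon-c_i}=O(\rho^{-d})$.

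A sequence that is not $d$-typical lies in one of these events for almost all $m$. Indeed, if some gain has $v<0$, use the first kind. Otherwise either $\sum y(h)>d$, or $L$ is regular and \eqref{eq_budget} fails. In both cases, choices of $P_k,Q_k$ and of algebraic elements that come close enough to the suprema give an event of the second kind.

Suppose $d_K^*(\mathbf r)<d$, and enumerate the events. For each $m$ there is $\rho_m\geq m$ at which outage is more probable than the union of the first $m$ events. Choose $H_m$ in outage and outside this union. The resulting sequence is $d$-typical, contrary to the hypothesis.
\end{IEEEproof}

Let $\HH$ be the field of Hahn series $\sum_s c_st^s$, with complex coefficients and well-ordered support in $\mathbb{R}$. Its valuation, also written $v$, is the least exponent. This field is complete and algebraically closed~\cite{Mac},~\cite{Kap}. The exponent $s$ represents the signal level of power $\rho^{-s}$. The next lemma says that a cross gain $h$ acts on levels like a filter of length at most $y(h)$.

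\begin{lemma}
\label{lem_series}
For a $d$-typical sequence there are a valuation-preserving embedding $L\subset\HH$ and elements $u_j,u'_k\in\HH$ of valuation $0$ with the following properties. For each entry $h$ of $H_{jk}$, $j\neq k$, the series $g(h)=u'_khu_j$ has support in $[0,y(h)]$. If $n=1$ and $1\in\{j,k\}$, then $g(h)=t^{v(h)}$.
\end{lemma}
\begin{IEEEproof}
Embed $L_0$ by $\rho^{-s/2}\mapsto t^s$. A valuation-preserving embedding of a regular field extends to its algebraic closure. This holds because $\HH$ is algebraically closed and all extensions of a valuation to the closure are conjugate.

Let $F$ be countable, algebraically closed and already embedded. Let $v(z)$ and $\delta=\delta(z|F)$ be finite. Any $c,c'\in F$ agree, as series, at exponents below $v(z-c)\land v(z-c')$. We may therefore define the coefficients of a series $\tilde z$ at exponents below $\delta$ by requiring it to agree with each $c\in F$ below $v(z-c)$. At $\delta$, give it a coefficient that no element of $F$ has there. Above $\delta$, let it vanish. Its support is well ordered, and the choice $c=0$ shows that the support lies in $[v(z),\delta]$.

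We claim that $v(\tilde z-c)=v(z-c)$ for all $c\in F$. If $v(z-c)=\delta$, this follows from the choice of the last coefficient. Otherwise pick $c'$ with $v(z-c')>v(z-c)$; then both sides equal $v(c'-c)$. Polynomials over $F$ split into linear factors, so $z\mapsto\tilde z$ embeds $F(z)$ and preserves $v$.

For $n\geq2$, apply this step to the cross gains in order and take $u_j=u'_k=1$. For $n=1$, write $h_{jk}=H_{jk}$. When $j,k\neq1$, apply the step to $z_{jk}=h_{jk}/(h_{j1}h_{1k})$ in place of $h_{jk}$. This generates the same field and lowers both valuation and depth by $s=v(h_{j1}h_{1k})$. Take $u_1=u_1'=1$, $u_j=t^{v(h_{j1})}/h_{j1}$ and $u'_k=t^{v(h_{1k})}/h_{1k}$. Then $g(h_{jk})=t^sz_{jk}$ for $j,k\neq1$, and the other series are the stated monomials.
\end{IEEEproof}

\subsection{Achievable Rate Region}
\label{subsec_rates}
A \emph{window} is a finite union of compact intervals in $[0,\infty)$. For a $\Q$-subspace $U\subset\HH$, let $U[E]$ consist of its elements with support in $E$. A superscript ${\geq}s$ on a space selects the elements with $v\geq s$. We need spaces that are almost invariant under the cross gains and have the same dimension per unit length in every window.

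\begin{lemma}
\label{lem_spaces}
Let $g_1,\dots,g_M\in\HH$ have bounded supports, and let $0<\eta<1$. There are $\Q$-subspaces $U\subset U'\subset\HH$ and a number $D\geq1$ such that $g_iU\subset U'$ for all $i$ and, for every window $E$ and all $s\leq s'$,
\begin{align}
\label{eq_dim_low}
\dim U[E]&\geq D\big(|E|-O(\eta)\big),\\
\label{eq_dim_up}
\dim\big(U'[E]^{\geq s}/U'[E]^{\geq s'}\big)&\leq D\big(|E\cap[s,s']|+O(\eta)\big).
\end{align}
The implied constants depend only on $E$.
\end{lemma}
\begin{IEEEproof}
The closure of the union of the supports is compact. It is also countable, since well-ordering leaves a gap to the right of each of its points. Put $\eta_l=2^{-l}\eta/(2M)$ for $l\geq1$. Cover the $l$th point by an open interval of length $\eta_l^3$ with rational left endpoint $\tau_l$, and pass to a finite subcover. Splitting each series accordingly gives finite sums
\[
g_i=\sum_l t^{\tau_l}w_{il},\qquad \supp w_{il}\subset[0,\eta_l^3].
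\]
Choose an integer $T\geq1/\eta$ with all $T\tau_l$ integral, and put $z=t^{1/T}$.

For nonnegative integers $\nu=(\nu_{il})$, let $U_\nu$ be the $\Q(z)$-span of the monomials $\prod w_{il}^{e_{il}}$ with $0\le e_{il}\leq\nu_{il}$. Let $N_\nu$ be its dimension over $\Q(z)$. Since $N_\nu\leq\prod(1+\nu_{il})$, some $\nu$ maximizes $\ln N_\nu-\sum_{i,l}\eta_l\nu_{il}$. Take $U=U_\nu$, and let $U'$ be the sum of the spaces obtained by raising one $\nu_{il}$ by one. Then $g_iU\subset U'$. Maximality gives
\[
\dim_{\Q(z)}U'\leq N_\nu\Big(1+\sum_{i,l}(e^{\eta_l}-1)\Big)\leq(1+\eta)N_\nu .
\]
Setting one $\nu_{il}$ to zero divides $N_\nu$ by at most $1+\nu_{il}$. So maximality also gives $\eta_l\nu_{il}\leq\ln(1+\nu_{il})\leq\sqrt{\nu_{il}}$, that is, $\nu_{il}\leq\eta_l^{-2}$. Hence all the monomials spanning $U$ have support in $[0,\eta]$.

Put $D=TN_\nu$. Multiplying a monomial basis of $U$ by powers of $z$ gives at least $D(b-a-2\eta)$ independent elements supported in $[a,b]$. This proves \eqref{eq_dim_low}.

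A nontrivial $\Q(z)$-linear relation can be scaled to have coefficients in $\Q[z]$, not all divisible by $z$. Therefore $\dim\big((U')^{\geq a}/(U')^{\geq a+1/T}\big)\leq\dim_{\Q(z)}U'$ for every $a$. A component $[a,b]$ of $E\cap[s,s']$ is covered by at most $T(b-a)+1$ such steps. Summing over the components proves \eqref{eq_dim_up}.
\end{IEEEproof}

Fix a $d$-typical sequence. Call $(\gamma_1,\dots,\gamma_K)$ \emph{attainable} if, for each $\epsilon>0$, the rate tuple with entries $(\gamma_k-\epsilon)^+\log\rho_m$ lies in $\mathcal{C}(H_m,\rho_m)$ for almost all $m$. By time sharing, the attainable tuples form a convex set.

Give user $k$ a window $E_k$ and a \emph{density} $\theta_k\in[0,1]$, and put $\theta'_k=\max_{j\neq k}\theta_j$. Let $F_{kp}$ be a window containing $E_j+\supp g(h)$ for every $j\neq k$ and every entry $h$ in row $p$ of $H_{jk}$. It contains the levels occupied by interference at antenna $p$ of $Rx_k$, where the noise is at level $\alpha$.

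\begin{lemma}
\label{lem_rates}
Let $\gamma_k$ be the minimum of
\begin{equation}
\label{eq_objective}
\sum_{s=1}^n\mu_s+\theta_k\sum_{q=1}^n\big|E_k\cap[0,a_q]\big|
+\sum_{p=1}^n\Big(b_p-\theta'_k\big|F_{k\pi(p)}\cap[\alpha-b_p,\alpha]\big|\Big)
\end{equation}
over permutations $\pi$, $a\in[0,1]^n$, $b\in[0,\alpha]^n$ and $\mu_1\geq\dots\geq\mu_n\geq0$, subject to
\begin{equation}
\label{eq_constraint}
\sum_{p,q}\big(1-a_q-b_p-\mu_{p\land q}\big)^+\leq x_k .
\end{equation}
Then $(\gamma_1,\dots,\gamma_K)$ is attainable.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: signal spaces.} Apply Lemma~\ref{lem_spaces} to the series $g(h)$, and put
\[
V_k=u_k\,U[E_k]^n,\qquad W_k=(u'_k)^{-1}\prod_{p=1}^nU'[F_{kp}].
\]
These are finite-dimensional $\Q$-subspaces of $\HH^n$, and $H_{jk}V_j\subset W_k$ for $j\neq k$.

To convert series back into numbers, let $\mathcal E$ be the $\Q$-span of all entries of all their elements. There are an integer $J$ and an $L$-linear map $w\mapsto\hat w$ from $L\mathcal E$ to the row vectors $L^J$ such that
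\begin{equation}
\label{eq_hat}
v(w)<v(\hat w)\leq v(w)+\eta\qquad(0\neq w\in\mathcal E).
\end{equation}
To see this, let $L^c$ be the closure of $L$ in $\HH$. A finite-dimensional normed space over a complete non-archimedean field has almost orthogonal bases~\cite[Ch.~3]{vR}. That is, $L^c\mathcal E$ has a basis $e_1,\dots,e_J$ with $v(\sum c_ie_i)\leq\min_iv(c_ie_i)+\eta/3$ for all $c_i\in L^c$. Scale it so that $-\eta\leq v(e_i)\leq-2\eta/3$. The coordinate map then satisfies \eqref{eq_hat}. Now approximate its values on an $L$-basis of $L\mathcal E$ by vectors in $L^J$. Since $\mathcal E$ is finite-dimensional over $\Q$, the valuation takes finitely many values on it, and a close enough approximation preserves \eqref{eq_hat}.

Applied entrywise, the map takes $\xi\in V_k$ or $W_k$ to a matrix $\hat\xi\in L^{n\times J}$. For almost all $m$ we obtain $\Q$-linear maps from $V_k$ and $W_k$ to complex matrices, satisfying $\widehat{H_{jk}\xi}=H_{jk}\hat\xi$ for $\xi\in V_j$ and $j\neq k$. We drop the index $m$.

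\emph{Step 2: inputs.} Fix bases of all $V_k$ and $W_k$. Let $\kappa$ be a large constant and $N=\lfloor\log\rho/(D\log\kappa)\rfloor$. The time-sharing variable is $\omega=(\omega_1,\dots,\omega_N)$, where the vectors $\omega_l\in\mathbb{C}^J$ have independent entries uniform on the unit disc. For $\xi=(\xi_1,\dots,\xi_N)$, write $S(\xi)=\sum_l\hat\xi_l\omega_l$.

User $k$ sends $X_k=S(\xi)$, where the $\xi_l\in V_k$ have independent coordinates uniform on $\{1,\dots,\lceil\kappa^{\theta_k}\rceil\}$. By \eqref{eq_hat}, $\|X_k\|\to0$ uniformly, so the power constraint holds. With independent random codes and interference treated as noise, all users achieve their rates $I(X_k;Y_k|\omega)$ simultaneously.

Fix $k$ and omit it from $V,W,E,\theta,\theta'$. The interference is $\rho^{\alpha/2}S(\zeta')$. Each $\zeta'_l$ lies in a fixed lattice in $W$ and has coordinates $O(\kappa^{\theta'})$. Let the receiver form $Y'=Y_k+\rho^{\alpha/2}S(\zeta)$, where the $\zeta_l\in W$ have independent coordinates uniform on $\{1,\dots,\lceil\kappa^{\theta'}\rceil\}$. The rate is at least $h(Y'|\omega)-h(Y'|\xi,\omega)$.

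Given $\omega$, the classes of the $\zeta_l+\zeta'_l$ modulo $W^{\geq\alpha}$ determine $\rho^{\alpha/2}S(\zeta+\zeta')$ up to $o(1)$, by \eqref{eq_hat}. Counting these classes gives
\begin{equation}
\label{eq_h_up}
\lim\frac{h(Y'|\xi,\omega)}{\log\rho}\leq\frac{\theta'}{D}\dim(W/W^{\geq\alpha})+O(1/\log\kappa).
\end{equation}

\emph{Step 3: output entropy.} Removing the independent term that contains $\zeta'$ cannot increase entropy. Let $\varphi$ be the conditional density, given $\omega$, of what remains. Put $\Phi(\xi_l,\zeta_l)=\rho^{1/2}H_{kk}\hat\xi_l+\rho^{\alpha/2}\hat\zeta_l$. Let $\Delta_l\in V\oplus W$ be the difference of two independent copies of $(\xi_l,\zeta_l)$. Jensen's inequality gives $h(Y'|\omega)\geq-\log\mathbb{E}\int\varphi^2$, and
\[
\mathbb{E}\int\varphi^2=(2\pi)^{-n}\,\mathbb{E}\exp\Big(-\tfrac12\Big\|\sum_l\Phi(\Delta_l)\omega_l\Big\|^2\Big)
\leq e^{NJ}\,\mathbb{E}\det\Big(I_n+\tfrac12\sum_l\Phi(\Delta_l)\Phi(\Delta_l)^\dagger\Big)^{-1}.
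\]
The inequality holds because the uniform density on the disc is at most $e$ times the $\mathcal{CN}(0,1)$ density.

Group the outcomes by the $\Q$-span $\cS$ of $\Delta_1,\dots,\Delta_N$. The $\Delta_l$ range over a finite set that does not depend on $\rho$, so boundedly many spans occur. Let $\cS_1$ be the projection of $\cS$ on $V$, and let $\cS_0=\{w\in W:(0,w)\in\cS\}$. Put
\[
\ell(\cS)=\lim\frac{\log\det\big(I_n+\sum_{\Delta}\Phi(\Delta)\Phi(\Delta)^\dagger\big)}{\log\rho},
\]
where $\Delta$ runs over a basis of $\cS$. The limit does not depend on the basis.

A uniform point of an integer box of side $R$ lies in a given affine subspace of codimension $c$ with probability at most $R^{-c}$. Applying this first in $V$ and then in $W$ gives $\Pr(\Delta_l\in\cS)\leq\kappa^{-\theta\codim\cS_1-\theta'\codim\cS_0}$. Raise this bound to the power $N$ and combine it with \eqref{eq_h_up}. The multiplexing gain of user $k$ is then at least
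\begin{equation}
\label{eq_subspace}
\min_{\cS}\Big\{\ell(\cS)+\frac{\theta}{D}\codim\cS_1-\frac{\theta'}{D}\dim(\cS_0/\cS_0^{\geq\alpha})\Big\}-O(1/\log\kappa).
\end{equation}

\emph{Step 4: the two dimensions.} Fix $\cS$. Let $\mathcal A$ be the $\OO$-module generated by $\rho^{-1/2}\OO^n$ and the columns of the matrices $\hat w$ with $w\in\cS_1$. Let $\mathcal B$ be generated by $\rho^{-\alpha/2}\OO^n$ and the columns of the $\hat w$ with $w\in\cS_0$. Both are finitely generated submodules of $\OO^n$. Column elimination, always pivoting on an entry of least valuation, gives
\[
\mathcal A=QA\OO^n,\qquad \mathcal B=P^{-1}B\OO^n .
\]
Here $Q$ and $P^{-1}$ are row permutations of lower unitriangular matrices over $\OO$. The matrices $A$ and $B$ are diagonal, with $v(A_{qq})=a_q\in[0,1]$ and $v(B_{pp})=\alpha-b_p\in[0,\alpha]$.

Number the coordinates in the pivot order of $\mathcal A$. If the first $q-1$ coordinates of $w\in\cS_1$ vanish, triangularity and \eqref{eq_hat} show that the $q$th has valuation at least $a_q-\eta$. Thus $\dim\cS_1\leq\sum_q\dim U[E]^{\geq a_q-\eta}$, and Lemma~\ref{lem_spaces} gives
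\begin{equation}
\label{eq_S1}
\codim\cS_1\geq D\sum_q\big(|E\cap[0,a_q]|-O(\eta)\big).
\end{equation}
Now use the pivot order $\pi$ of $\mathcal B$. If the first $p-1$ coordinates of $w\in\cS_0$ have valuation at least $\alpha$, the corresponding entries of each column of $\hat w$ can be set to zero without leaving $\mathcal B$. So the $p$th coordinate has valuation at least $\alpha-b_p-\eta$. Hence
\begin{equation}
\label{eq_S0}
\dim(\cS_0/\cS_0^{\geq\alpha})\leq D\sum_p\big(|F_{k\pi(p)}\cap[\alpha-b_p,\alpha]|+O(\eta)\big).
\end{equation}

\emph{Step 5: the determinant.} Since $x_k<\infty$, the field $L(H_{kk})$ is regular and the entries of $H_{kk}$ are algebraically independent over $L$. Consider the module, over the valuation ring of $L(H_{kk})$, generated by the columns of $I_n$ and of the matrices $\Phi(\Delta)$, $\Delta\in\cS$. By the Cauchy--Binet formula, any $n$ vectors in it satisfy $-v(\det)\leq\ell(\cS)$.

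The module contains the columns of $\rho^{\alpha/2}P^{-1}B$. Because $v(H_{kk})\geq0$, it also contains the columns of $\rho^{1/2}(H_{kk}Q+C)A$ for some $C\in L^{n\times n}$. Put
\[
G=\rho^{(1-\alpha)/2}B^{-1}(PH_{kk}Q+PC)A .
\]
It follows that $\ell(\cS)\geq\sum_pb_p-v(\det G')$ for every square submatrix $G'$ of $G$, including the empty one.

Perform Gaussian elimination on $G$, each time pivoting on a remaining entry of least valuation. Reorder the rows and columns, and with them $P,Q,a,b,\pi$, so that the $s$th pivot is in position $(s,s)$. Let $\mu_s$ be the positive part of minus its valuation. Then $\mu_1\geq\dots\geq\mu_n\geq0$, and a leading principal minor gives
\begin{equation}
\label{eq_ell}
\ell(\cS)\geq\sum_pb_p+\sum_s\mu_s .
\end{equation}
After $(p\land q)-1$ elimination steps, entry $(p,q)$ has valuation
\[
a_q+b_p-1+v\big((PH_{kk}Q)_{pq}-c_{pq}\big)\geq-\mu_{p\land q}.
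\]
Here $c_{pq}$ is a rational function over $L$ of the entries $(p',q')$ of $PH_{kk}Q$ with $p'\land q'<p\land q$. So entry $(p,q)$ contributes at least $(1-a_q-b_p-\mu_{p\land q})^+$ to the cost of $PH_{kk}Q$, which proves \eqref{eq_constraint}.

Insert \eqref{eq_S1}--\eqref{eq_ell} in \eqref{eq_subspace}. The gain is at least $\gamma_k-O(\eta)-O(1/\log\kappa)$. Choosing first $\eta$ small and then $\kappa$ large completes the proof.
\end{IEEEproof}

Two special cases will be used repeatedly. Define the concave function $\Gamma(\lambda)=\sum_{s=1}^n\big(\lambda\land(2s-1)\big)$.

\begin{cor}[Uniform scheme]
\label{cor_uniform}
Let the densities be positive, with $\theta_j+\theta_k\leq1$ for all $j\neq k$, and put $\lambda_k=n/\theta_k$. Then the gains $(\Gamma(\lambda_k)-x_k)/\lambda_k$ are attainable. If $n=1$ or $\theta_k\le1/2$, the $k$th gain equals $\theta_k(n-x_k/n)$.
\end{cor}
\begin{IEEEproof}
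Take $E_k=[0,1]$. Then \eqref{eq_objective} is at least $\sum\mu_s+\theta_k(\sum a_q+\sum b_p)$. In \eqref{eq_constraint}, give each of the $2(n-s)+1$ terms with $p\land q=s$ the weight $1\land\frac{\lambda_k}{2(n-s)+1}$. This yields $x_k\geq\Gamma(\lambda_k)-n(\sum a_q+\sum b_p)-\lambda_k\sum\mu_s$. Now divide by $\lambda_k$.
\end{IEEEproof}

\begin{cor}[Window scheme]
\label{cor_window}
Let $n=1$, and write $F_k=F_{k1}$ and $z_k=x_k+\alpha-1$. Suppose each $E_k+z_k$ can be cut into finitely many intervals which, after shifts by nonnegative amounts, lie in $[0,\alpha]\setminus F_k$ without overlap (endpoints are ignored). Then $(|E_1|,\dots,|E_K|)$ is attainable.
\end{cor}
\begin{IEEEproof}
Take all densities equal to $1$, and put $s=\alpha-b_1$. By \eqref{eq_constraint}, $a_1+\mu_1\geq s-z_k$. So \eqref{eq_objective} is at least $|(E_k+z_k)\cap[0,s]|+|[s,\alpha]\setminus F_k|$. By hypothesis, the second term is at least $|(E_k+z_k)\cap[s,\infty)|$.
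\end{IEEEproof}

\section{Explicit DMT of the $K$-user IC}
\label{sec_main}
The uniform scheme is unaffected by the spreads $y(h)$, but loses rate in proportion to $x_k$. The window scheme tolerates a large $x_k$, but loses rate to the spreads. By \eqref{eq_budget}, the two impairments share one budget. For single antennas, this suffices to meet \eqref{eq_pair} everywhere.

\begin{thm}
\label{thm_siso}
For every $K\geq2$, every $\alpha\geq1$ and all multiplexing gains $\mathbf r$, the DMT of the $K$-user SISO IC with CSIT is
\begin{equation}
\label{eq_main}
d_K^*(\mathbf r)=\Big(\min_{j\neq k}\;\min\big\{1-r_k,\;\alpha-r_j-r_k+2(1-r_j-r_k)^+\big\}\Big)^+ .
\end{equation}
\end{thm}
\begin{IEEEproof}
The upper bound follows from \eqref{eq_pair} and \eqref{eq_two_siso}. Let $d$ be the right side of \eqref{eq_main}, and assume $d>0$. We show that $\mathbf r$ is attainable along every $d$-typical sequence. Applying this to $(r_1+\epsilon,\dots,r_K+\epsilon)$, then using Lemma~\ref{lem_typical} and letting $\epsilon\to0$, proves the theorem.

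Users with $r_k=0$ remain silent. Number the users so that $r_1$ is the largest gain. Put $\beta=\alpha-1$ and $\sigma=d\land\frac{d+2\beta}{3}$, so that $z_k=x_k+\beta$. The definition of $d$ gives
\begin{equation}
\label{eq_rates}
r_k\leq1-d,\qquad r_j+r_k\leq\alpha-\sigma\quad(j\neq k).
\end{equation}
In particular $r_k+z_k\leq\alpha$.

Put $y_{jk}=v(h_{jk})$ if $1\in\{j,k\}$, and $y_{jk}=y(h_{jk})$ otherwise. By Lemma~\ref{lem_series}, link $(j,k)$ shifts levels by amounts in $[0,y_{jk}]$. If $1\in\{j,k\}$, the shift is exactly $y_{jk}$. Also $\sum x_k+\sum y_{jk}\leq d$.

We first record the \emph{block scheme}. A nonnegative tuple $(e_k)$ is attainable if
\begin{equation}
\label{eq_block}
e_k+z_k\leq\alpha\ \text{ for all }k,\qquad e_j+e_k+y_{jk}\leq\alpha\ \text{ whenever }j\ne k\text{ and }e_j,e_k>0 .
\end{equation}
Indeed, take $E_k=[0,e_k]$ for the users with $e_k>0$ and silence the others. The interval $[\alpha-e_k,\alpha]$ is then free of interference at $Rx_k$, and Corollary~\ref{cor_window} applies.

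\emph{Case 1: $r_j+r_k+y_{jk}\leq\alpha$ for all $j\neq k$.} Use the block scheme.

From now on, fix a link $(j,k)$ with $f=r_j+r_k+y-\alpha>0$, where $y=y_{jk}$. By \eqref{eq_rates}, $\sigma+f\leq y\leq d$. Hence $\sigma<d$, which implies $3\sigma=d+2\beta$ and $\beta<\sigma$. Also $f\leq r_j\land r_k$, by \eqref{eq_rates}.

\emph{Case 2: $z_i\leq\sigma$ for all $i$.} Use the uniform scheme with $\theta_i=r_i/(\alpha-\sigma)$. It attains $\theta_i(1-x_i)=\theta_i(\alpha-z_i)\geq r_i$.

From now on, also fix a user $i_0$ with $z_{i_0}>\sigma$. The terms of the budget other than $y$ and $x_{i_0}$ add up to at most $d-(\sigma+f)-(\sigma-\beta)=\sigma-\beta-f$. Thus
\begin{equation}
\label{eq_light}
f+z_i+y_{ll'}\leq\sigma\qquad\text{for }i\neq i_0,\ (l,l')\neq(j,k).
\end{equation}
Since $\beta+f\leq y$, we also have $z_i+z_l+f\leq\beta+d$ for $i\neq l$. Therefore
\begin{equation}
\label{eq_room}
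r_i+z_i+z_l+f\leq\alpha\qquad\text{for }i\neq l .
\end{equation}

\emph{Case 3: $1\notin\{j,k\}$.} Every $i$ satisfies $z_i\leq\beta+d-y<d-1+r_j+r_k$. Add the bounds \eqref{eq_rates} for the three pairs in $\{1,j,k\}$ and for $r_1$ alone. This gives
\[
3r_i+2z_i\leq3r_1+2r_j+2r_k+2d-2\leq3(\alpha-\sigma)+d-1=\alpha+1\leq2\alpha .
\]
Hence $e_i=(3r_i-\alpha+z_i)^+$ satisfies $e_i+z_i\leq\alpha$. If $i\ne l$ and $e_i,e_l>0$, then
\[
e_i+e_l+y_{il}\leq3(\alpha-\sigma)-2\alpha+2\beta+d=\alpha .
\]
So \eqref{eq_block} holds. Use the block scheme for one third of the time, and the uniform scheme with all densities $1/2$ for the rest. User $i$ attains $e_i/3+(\alpha-z_i)/3\geq r_i$.

\emph{Case 4: $1\in\{j,k\}$ and $i_0\neq j$.} Put $s=f+z_j$. By \eqref{eq_light}, $s\leq\sigma<y$. User $j$ sends part of its signal below the noise level of $Rx_k$:
\[
E_j=[0,r_j-f]\cup[\alpha-s,\alpha-z_j],\qquad E_i=[0,r_i]\quad(i\neq j).
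\]
The two parts of $E_j$ do not overlap, because $r_j+z_j\leq\alpha$. We check the hypothesis of Corollary~\ref{cor_window}, using \eqref{eq_rates} and \eqref{eq_light}.
\begin{itemize}
\item At $Rx_k$, user $j$ is shifted by exactly $y$. It occupies $[y,\alpha-r_k]$ and levels beyond $\alpha$. Any other interferer $l$ ends by level $r_l+\sigma\leq\alpha-r_k$. So $[\alpha-r_k,\alpha]$ is free.
\item At $Rx_j$, the same estimate shows that $[\alpha-r_j,\alpha]$ is free. The set $E_j+z_j\subset[0,\alpha]$ can be shifted into it.
\item At any other $Rx_i$, the intervals sent from level $0$ end by $r_l+y_{li}\leq\alpha-s-r_i$. The second part of $E_j$ starts no earlier than $\alpha-s$. So $[\alpha-s-r_i,\alpha-s]$ is free, and by \eqref{eq_room} the interval $E_i+z_i$ can be shifted into it.
\end{itemize}

\emph{Case 5: $1\in\{j,k\}$ and $i_0=j$.} Put $s=f+z_k$. Again $s\leq\sigma<y$. The users other than $j$ and $k$ reduce their power:
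\[
E_j=[0,r_j],\qquad E_k=[0,r_k],\qquad E_l=[s,s+r_l]\quad(l\neq j,k).
\]
\begin{itemize}
\item At $Rx_i$ with $i\neq k$, interferer $l$ ends by $s+r_l+y_{li}\leq r_l+\sigma\leq\alpha-r_i$. Also $E_i+z_i\subset[0,\alpha]$ by \eqref{eq_room}. So this interval can be shifted into the free interval $[\alpha-r_i,\alpha]$.
\item At $Rx_k$, user $j$ occupies exactly $[y,\alpha-r_k+f]$, and the other interferers lie in $[s,\alpha-r_k]$. Leave the piece $[z_k,s]$ of $E_k+z_k$ in place; it has length $f$. Shift the rest into $[\alpha-r_k+f,\alpha]$.
\end{itemize}
Thus $\mathbf r$ is attainable in every case.
\end{IEEEproof}

\begin{cor}
\label{cor_equal}
For $\alpha=1$, $0\leq r\leq1/2$ and every $K\geq2$, the SISO IC with CSIT has
\[
d_K^*(r,\dots,r)=\min\{1-r,\;3(1-2r)\}.
\]
In particular, for $r\leq2/5$ the network has the diversity order of an interference-free link.
\end{cor}

\begin{ex}
Take $K=10$ and $\alpha=1$. Without CSIT, the DMT at equal gains is $(\min\{1-r,10(1-10r)\})^+$~\cite{SJJ},~\cite{TVZ}, which vanishes from $r=0.1$ on. At $r=0.4$, the uniform scheme with all densities $1/2$ guarantees diversity $1-2r=0.2$. The optimum is $0.6$.
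\end{ex}

\subsection{DMT of the $K$-user MIMO IC}
\label{subsec_mimo}
We now take $n\geq2$, $\alpha=1$ and equal gains $r\in[0,n/2]$. By \eqref{eq_two_mimo}, the $2$-user DMT is
\[
d_2(r)=\min\{d_{n,n}(r),\;d_{n,3n}(2r)\}.
\]

\begin{thm}
\label{thm_mimo}
For every $K\geq2$ and $n\geq2$,
\[
d_K^*(r,\dots,r)=d_2(r)\qquad\text{if }r\leq\tfrac n4\text{ or }r\geq\tfrac n2-\tfrac1{15}.
\]
For all $r\in[0,n/2]$, we have $\frac34\big(d_2(r)-\frac14\big)\leq d_K^*(r,\dots,r)\leq d_2(r)$.
\end{thm}
\begin{IEEEproof}
The upper bound is \eqref{eq_pair}. The lower bounds below are continuous in $r$. As in Theorem~\ref{thm_siso}, it therefore suffices to prove attainability along $d$-typical sequences for $0<r<n/2$.

\emph{Low gains and the general bound.} We claim that
\begin{equation}
\label{eq_mimo_low}
d_K^*(r,\dots,r)\geq\max_{\lambda\geq n^2/(n-r)}\{\Gamma(\lambda)-\lambda r\}.
\end{equation}
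Fix such a $\lambda$ with $d=\Gamma(\lambda)-\lambda r>0$. The number $\lambda_0=n^2/r$ satisfies $\Gamma(\lambda_0)-\lambda_0r=0$. Put $s_k=x_k/d$ and $\lambda_k=s_k\lambda+(1-s_k)\lambda_0$. Concavity of $\Gamma$ gives $\Gamma(\lambda_k)-\lambda_kr\geq x_k$. Convexity of $1/\lambda$ gives
\[
\theta_k=n/\lambda_k\leq r/n+s_k(1-2r/n).
\]
Since $s_j+s_k\leq1$, we have $\theta_j+\theta_k\leq1$. Corollary~\ref{cor_uniform} now proves \eqref{eq_mimo_low}.

The slope $\lambda=2(n-\lceil r\rceil)+1$ satisfies $\Gamma(\lambda)-\lambda r=d_{n,n}(r)$. For $r\leq n/4$, it equals $3$ when $n=2$ and is at least $(3n-1)/2$ when $n\geq3$. In both cases $\lambda\geq4n/3\geq n^2/(n-r)$. This proves equality for $r\leq n/4$.

For general $r$, use $\Gamma(\lambda)=n\lambda-\max_{i\in\{0,\dots,n\}}(i\lambda-i^2)\geq n\lambda-\lambda^2/4$ at $\lambda=n^2/(n-r)$. With $w=(1-r/n)^2\in[1/4,1]$, the bound \eqref{eq_mimo_low} is at least
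\[
n^2\Big(1-\frac1{4w}\Big)\geq\frac34n^2\min\{w,4w-1\}=\frac34\min\{(n-r)^2,\;(n-2r)(3n-2r)\}.
\]
Linear interpolation at the integers exceeds a monic quadratic by at most $1/4$. So the last minimum is at least $d_2(r)-1/4$.

\emph{High gains.} Let $r\geq n/2-1/15$ and $d=d_{n,3n}(2r)=(2n+1)(n-2r)$. Then $d\leq n/3$. Let $y_{kp}$ be the largest $y(h)$ among the cross gains into antenna $p$ of $Rx_k$. Put $y_k=\sum_py_{kp}$, and define $e_k$ by
\[
ne_k=\tfrac12(n-d)+x_k+y_k .
\]
By \eqref{eq_budget}, $e_j+e_k\leq1$ for $j\neq k$, and
\begin{equation}
\label{eq_margin}
n\big(e_k\land(1-e_k)\big)\geq\tfrac12(n-d)\geq d\geq x_k .
\end{equation}
Apply Lemma~\ref{lem_rates} with all densities $1$, $E_k=[0,e_k]$ and $F_{kp}=[0,1-e_k+y_{kp}]$. Then \eqref{eq_objective} is at least $\Sigma-y_k$, where
\[
\Sigma=\sum_s\mu_s+\sum_q(a_q\land e_k)+\sum_p(b_p\land e_k).
\]

We show that $\Sigma\geq ne_k$. Let $p_1<\dots<p_M$ be the rows with $b_p<e_k$, and let $q_1<\dots<q_N$ be the columns with $a_q<e_k$. By symmetry assume $M\leq N$. If $M=0$, the claim is clear. Otherwise put $\nu=N-M+1$, and keep in \eqref{eq_constraint} only the terms $(p_i,q_{i+l})$ with $1\le i\le M$ and $0\leq l<\nu$. For these terms $\mu_{p_i\land q_{i+l}}\leq\mu_i$, and each row and column occurs at most $\nu$ times. Hence
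\[
\sum_s\mu_s+\sum_{i=1}^Na_{q_i}+\sum_{i=1}^Mb_{p_i}\geq M-x_k/\nu .
\]
Using \eqref{eq_margin} and $\nu(n+1-\nu)\geq n$, we obtain
\[
\Sigma-ne_k\geq M(1-e_k)+(n-N)e_k-\frac{x_k}{\nu}\geq\Big(\frac{n+1-\nu}{n}-\frac1\nu\Big)x_k\geq0 .
\]

So the gains $ne_k-y_k=\frac12(n-d)+x_k$ are attainable. Use this scheme for a fraction $1/(2n+1)$ of the time, and the uniform scheme with all densities $1/2$ for the rest. User $k$ attains
\[
\frac{\frac12(n-d)+x_k}{2n+1}+\frac{2n}{2n+1}\cdot\frac{n^2-x_k}{2n}=\frac n2-\frac{d}{2(2n+1)}=r ,
\]
as required.
\end{IEEEproof}

\begin{rem}
Lowering a rate cannot cause outage. Hence Theorem~\ref{thm_mimo} and \eqref{eq_pair} also give $d_K^*(\mathbf r)=\min_kd_{n,n}(r_k)$ for all unequal gains with $\max_kr_k\leq n/4$.
\end{rem}

\section{Conclusion}
For INR at least equal to SNR, the DMT of the $K$-user SISO IC with CSIT is that of its worst pair of users. The many algebraic coincidences that disturb alignment therefore have no effect on the optimal outage exponent. The result is asymptotic, and the proof gives no estimate of the SNR needed for a given $K$. Two cases remain open. One is weak interference, $\alpha<1$. The other is the MIMO IC outside the ranges covered above, in particular for $n/4<r<n/2-1/15$, where we do not know whether equality with the $2$-user DMT always holds.

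\end{document}
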